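# The hydrodynamic limit of strongly interacting action-minimizing particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng proved a hydrodynamic limit for the Hamilton–Jacobi equations of $N$ action-minimizing particles in a periodic medium. He assumed weak (mean-field) interaction and left strong interaction open. We prove the limit for strong interaction, in every dimension, for every continuous superstable pair potential of finite range acting at the interparticle distance. The actions Γ-converge to the integral of a convex function of density and flux. The value functions converge to the unique viscosity solution of an equation on Wasserstein space whose Hamiltonian depends locally on the density. Minimizers of the limit action solve Euler equations with a nontrivial pressure.

## 1. Introduction

### 1.1 The model

Let $\mathsf H\in C(\mathbb R^d\times\mathbb R^d)$ be $\mathbb Z^d$-periodic in $q$ and convex in $p$, with $c|p|^2-C\le \mathsf H(q,p)\le C(1+|p|^2)$. Its Legendre transform $\mathsf L(q,\xi)$ is continuous, periodic in $q$, and obeys bounds of the same form. Let $U$ be Lipschitz and bounded below. Let $V$ be even, Lipschitz and bounded. Put $G(\rho)=\int(U+V*\rho)\,d\rho$.

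We write $\mathcal P_2$ for the probability measures with finite second moment, $\mathsf d_p$ for the Wasserstein distances, $M_p(\rho)=\int|x|^pd\rho$, and $\mu_x=\frac1N\sum_i\delta_{x_i}$. The notation $\rho^n\rightharpoonup\rho$ means that $\mathsf d_1(\rho^n,\rho)\to0$ and $M_2(\rho^n)$ is bounded.

For $\varepsilon=\varepsilon_N\to0$ and a pair potential $W$, set
$$H_N(x,P)=\frac1N\sum_i\mathsf H\Big(\frac{x_i}\varepsilon,P_i\Big)-G(\mu_x)-\frac1N\sum_{i\ne k}W\Big(\frac{x_i-x_k}\varepsilon\Big),$$
$$K_N(x,v)=\frac1N\sum_i\mathsf L\Big(\frac{x_i}\varepsilon,v_i\Big)+\frac1N\sum_{i\ne k}W\Big(\frac{x_i-x_k}\varepsilon\Big).$$
For $\alpha>0$, the equation $f_N-\alpha H_N(x,N\nabla f_N)=h_N$ is solved by the value function
$$f_N(x)=\sup_{z(0)=x}\int_0^\infty e^{-t/\alpha}\Big(\frac{h_N(z)}\alpha-G(\mu_z)-K_N(z,\dot z)\Big)dt .$$
We assume the following about the data. It is implied by the hypotheses of [F].

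**(H)** The $h_N$ are continuous, and $-C(1+M_2(\mu_x)^{1/2})\le h_N(x)\le C$. The function $h$ is $\mathsf d_2$-continuous and upper semicontinuous for $\rightharpoonup$. If $\mathsf d_2(\mu_{x^N},\rho)\to0$, then $h_N(x^N)\to h(\rho)$. If $\mu_{x^N}\rightharpoonup\rho$, then $\limsup h_N(x^N)\le h(\rho)$.

### 1.2 Previous results

Feng [F, Theorem 1.6] treats $W=0$. He proves that $f_N(x^N)\to f(\rho)$ whenever $\mathsf d_2(\mu_{x^N},\rho)\to0$. The limit $f$ is the value function built from the one-particle effective Lagrangian $\bar{\mathsf L}$, and it is the unique viscosity solution of an equation on $\mathcal P_2$. In [F, §1.3] he leaves strong interaction open and predicts that it produces a pressure term.

Later work gives rates for mean-field models.

- Ding, Ekren, Han and Zitridis [DEHZ] homogenize convex equations on $\mathcal P_2$ at rate $O(\sqrt\varepsilon)$. They get the sharp rate $O(\varepsilon)$ when there are no slow variables. Qualitative results go back to Gangbo and Tudorascu [GT].
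- Park [P1, P2] treats a continuum of particles with data depending only on the mean. The Hamiltonian is periodic in each particle separately. The rate is $O(\varepsilon^{1/3})$ without convexity and $O(\varepsilon)$ with it.

None of these results allows a finite-range interaction at the interparticle distance. The closest Γ-convergence results I know are [CC], for agents on a line with a distance constraint, and [GKMP], for convex transport energies on a fixed periodic graph.

### 1.3 Results

For a finite configuration $q=(q_1,\dots,q_n)$, let $\mathcal N_b(q)=\#\{(i,k):|q_i-q_k|\le b\}$, the diagonal included. Unless stated otherwise we assume:

**(W)** $N\varepsilon^d\to1$. The potential $W$ is continuous and even, vanishes for $|q|>R$, and is *superstable* in Ruelle's sense [R]. That is, for all finite configurations,
$$\sum_{i\ne k}W(q_i-q_k)\ge c\,\mathcal N_R(q)-Cn .$$

Thus each particle interacts with its neighbours with strength of order one. Any other positive limit of $N\varepsilon^d$ reduces to this one by a dilation of space and time.

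A potential is *stable* if the inequality holds with $c=0$. Every $W\ge0$ with $W(0)>0$ is superstable, and so is its sum with any stable potential. Hence the superstable potentials form the interior of the cone of stable ones. They may change sign and need not be small.

For a locally finite family of particles with positions $q_i$ and velocities $\xi_i$, put
$$a_i=\mathsf L(q_i,\xi_i)+\sum_{k\ne i}W(q_i-q_k),\qquad e_i=|\xi_i|^2+\#\{k:|q_k-q_i|\le R\}\ \ge1 .$$
Adding a constant to $\mathsf L$ only shifts actions and value functions by constants. By (W), we may fix that constant so that
$$|a_i|\le Ce_i,\qquad\text{and}\qquad \sum_ia_i\ge c\sum_ie_i\ \text{ for every finite family.}\tag{1}$$
Along macroscopic paths, $a_i$ and $e_i$ are evaluated at $(x_i/\varepsilon,\dot x_i)$. Thus $K_N=\frac1N\sum_i a_i\ge0$.

**Definition.** A *crystal* with periods $\ell,T\in\mathbb N$ is a family of trajectories $q_i(t)+\ell z$, with $1\le i\le n$ and $z\in\mathbb Z^d$. Here $q_i\in H^1_{\rm loc}(\mathbb R;\mathbb R^d)$ and $q_i(t+T)-q_i(t)=w_i\in\ell\mathbb Z^d$. Its density, flux and cost are
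$$(r,j,\lambda)=\frac1{\ell^dT}\int_0^T\sum_{i=1}^n(1,\dot q_i,a_i)\,dt .$$
Let $\mathcal S$ be the closure of the set of all such triples. Define
$$\mathcal L(r,j)=\inf\{\lambda:(r,j,\lambda)\in\mathcal S\},\qquad \mathcal H(r,P)=\sup_j\{P\cdot j-\mathcal L(r,j)\}.$$

A *flow* on $[0,T]$ is a pair $(\rho,j)$ with these properties: $\rho\in C([0,T];\mathcal P_2)$ has a density for a.e. $t$; $j\in L^1$; $\partial_t\rho+\operatorname{div}j=0$; and
$$\Lambda(t):=\int\mathcal L(\rho_t,j_t)\,dx\quad\text{belongs to } L^1(0,T).$$
A flow on $[0,\infty)$ is a pair that is a flow on every $[0,T]$.

Configurations $x^N$ are *admissible for* $\rho$ if $\mathsf d_2(\mu_{x^N},\rho)\to0$ and, when $d\ge2$, the energy per particle $\frac1N\sum_{i\ne k}W((x_i^N-x^N_k)/\varepsilon)$ is bounded.

**Theorem 1 (convergence of actions).**

(a) $\mathcal L$ is convex and lower semicontinuous, and
$$c\,m\le\mathcal L\le C\,m,\qquad m(r,j)=r+r^2+|j|^2/r .\tag{2}$$
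Here $m(0,0)=0$, and $m(0,j)=\infty$ for $j\neq0$.

(b) Let $x^N(\cdot)$ be paths with $M_2(\mu_{x^N(0)})+\int_0^TK_N\,dt$ bounded. Along a subsequence, there is a flow with $\sup_t\mathsf d_1(\mu_{x^N(t)},\rho_t)\to0$ and
$$\liminf_N\int_IK_N\,dt\ge\int_I\Lambda\,dt\quad\text{for every interval }I\subset[0,T].$$

(c) For every flow there are paths $y^N(\cdot)$ with $\sup_t\mathsf d_2(\mu_{y^N(t)},\rho_t)\to0$ and
$$\limsup_N\ \sup_I\int_I(K_N-\Lambda)\,dt\le0 .$$
The initial values $y^N(0)$ can be prescribed to be any sequence admissible for $\rho_0$.

In particular, the actions Γ-converge to $\rho\mapsto\inf_j\int_0^T\Lambda\,dt$. Define
$$f(\rho)=\sup\Big\{\int_0^\infty e^{-t/\alpha}\Big(\frac{h(\rho_t)}\alpha-G(\rho_t)-\Lambda(t)\Big)dt:\ \text{flows with }\rho_0=\rho\Big\}\in[-\infty,\infty).$$

**Theorem 2 (limit of the Hamilton–Jacobi equations).**

(a) If $x^N$ is admissible for $\rho$, then $f_N(x^N)\to f(\rho)$. If only $\mu_{x^N}\rightharpoonup\rho$, then $\limsup f_N(x^N)\le f(\rho)$. For every $\rho\in\mathcal P_2$, some sequence satisfies $\mathsf d_2(\mu_{x^N},\rho)\to0$ and $f_N(x^N)\to f(\rho)$.

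(b) $f$ is the unique viscosity solution, in the sense of Section 7, of
$$f(\rho)-\alpha\Big[\int\mathcal H\Big(\rho(x),\nabla\frac{\delta f}{\delta\rho}(x)\Big)dx-G(\rho)\Big]=h(\rho),\tag{3}$$
and the comparison principle holds.

(c) If $d\ge2$, the energy bound cannot be dropped: for every $\rho$ there are $x^N$ with $\mathsf d_2(\mu_{x^N},\rho)\to0$ and $f_N(x^N)\to-\infty$. Stability cannot be dropped either: if $W$ is not stable, then $f_N(x^N)\to+\infty$ whenever $M_2(\mu_{x^N})$ is bounded.

**Theorem 3 (pressure).** Let $U,V\in C^1$. Suppose $(\rho,j)$ minimizes $\int_0^T(\Lambda+G(\rho_t))dt$ among flows with the same endpoints. Then there is a measurable selection $(E,P)\in\partial\mathcal L(\rho,j)$ on $\{\rho>0\}$ such that, in distributions,
$$\partial_t(\rho P)+\operatorname{div}(P\otimes j)+\nabla\mathsf p=\rho\,\nabla(U+2V*\rho),\qquad \mathsf p=\mathcal L(\rho,j)-E\rho-P\cdot j .$$
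Here $P=0$ and $\mathsf p=0$ in vacuum. Moreover $\mathsf p\le0$, and $|\mathsf p|\ge c\rho^2-C(\rho+|j|^2/\rho)$.

Theorem 2 carries all three parts of Feng's theorem (convergence, variational representation and uniqueness) over to strong interaction. Theorem 3 confirms the predicted pressure. For minimizers, no macroscopic variable beyond $(\rho,j)$ enters the limit action.

**Scope.** No rate of convergence is claimed. The physical potential energy is $-W$, so (W) describes predominantly attractive forces and the pressure is negative. By Theorem 2(c), action minimization forces this sign. Among continuous finite-range potentials, only the boundary of the stable cone is left out. That boundary contains Feng's case $W=0$.

**Method.** The lower bound uses the blow-up method of Fonseca and Müller [FM]. The main new step turns an arbitrary local piece of the dynamics into a crystal without creating costly clusters. Convexity is proved by lamination. The subsolution comparison adapts the extremal-shift method of Krasovskii and Subbotin [KS].

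## 2. Tools

Let $n_z$ be the number of points of $q$ in $z+[0,1)^d$. For each $b>0$,
$$C_b^{-1}\sum_zn_z^2\le\mathcal N_b(q)\le C_b\sum_zn_z^2.\tag{4}$$
For the lower bound, subdivide into cubes of diameter at most $b$ and use Cauchy–Schwarz. For the upper bound, use $2n_zn_{z'}\le n_z^2+n_{z'}^2$.

For a macroscopic configuration with any number of points, put $\mathcal C(x)=N^{-1}\mathcal N_R(x/\varepsilon)$. For $N$ points, $\mathcal C\le CK_N$ by (1). By (W), the energy per particle is bounded if and only if $\mathcal C$ is.

**Lemma 4 (junctions).** Let $x,y\in(\mathbb R^d)^n$ be labelled so that $D^2=\frac1N\sum|x_i-y_i|^2$ is minimal. Uniform straight motion from $x$ to $y$ in time $s$ satisfies
$$\int\frac1N\sum_ie_i\,dt\le \frac{D^2}s+Cs\big(\mathcal C(x)+\mathcal C(y)\big).$$

*Proof.* Minimality gives $(x_i-x_k)\cdot(y_i-y_k)\ge0$, as in McCann's displacement interpolation [M]. Hence, for $u\in[0,1]$,
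$$|(1-u)(x_i-x_k)+u(y_i-y_k)|\ge\max\{(1-u)|x_i-x_k|,\ u|y_i-y_k|\}.$$
So a pair that comes within $R\varepsilon$ is within $2R\varepsilon$ at one endpoint. Now apply (4). ∎

When $n=N$, we have $D=\mathsf d_2(\mu_x,\mu_y)$. We also use three standard facts. For finite measures of equal mass, $\mathsf d_2^2$ denotes the optimal quadratic transport cost.

- **(F1)** A solution of the continuity equation with $\iint|j|^2/\rho<\infty$ has a narrowly continuous representative. It satisfies $\mathsf d_2(\rho_s,\rho_t)^2\le(t-s)\int_s^t\!\int|j|^2/\rho$. See [AGS, Lemma 8.1.2 and Theorem 8.3.1].
- **(F2)** On an open set, $\int|j|^2/\rho$ is lower semicontinuous under weak-* convergence of measures. It is taken to be $+\infty$ unless $j\ll\rho$. See [AFP, Theorem 2.34].
- **(F3)** Suppose in (F1) that $j=\rho v$ with $v$ smooth on $[0,T]\times\mathbb R^d$. Then the flow map $X_t(x)$ of $v$ exists on $[0,T]$ for $\rho_0$-a.e. $x$, and $\rho_t=(X_t)_\#\rho_0$. See [AGS, Proposition 8.1.8].

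All arguments below apply equally along subsequences of $N$.

## 3. The effective Lagrangian: proof of Theorem 1(a)

**Bounds.** Apply (1) to the subfamily $|z|_\infty\le k$ of a crystal. All but $O(k^{d-1})$ of its trajectories keep all their neighbours during $[0,T]$. Letting $k\to\infty$ gives
$$\lambda\ge \frac c{\ell^dT}\int_0^T\sum_{i\le n}e_i\,dt\ge c\,m(r,j).$$
The last step uses Jensen's inequality for the velocities. For the neighbour count it uses Cauchy–Schwarz, after dividing $\mathbb R^d/\ell\mathbb Z^d$ into $O(\ell^d)$ cubes of diameter at most $R$.

For $v\in\mathbb Q^d$, the moving lattice $(\ell/k)\mathbb Z^d+tv$ is a crystal with $r=(k/\ell)^d$, $j=rv$ and $e_i\le|v|^2+C(1+r)$. These pairs $(r,j)$ are dense, so (2) follows. Since $\mathcal S$ is closed and $\lambda\ge0$, the function $\mathcal L$ is lower semicontinuous.

**Coherent crystals.** Call a crystal *coherent* if all $w_i$ are equal. Then $v=j/r$ is rational, and every trajectory satisfies $q(t)=q(0)+tv+O(1)$.

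Coherent crystals are dense in $\mathcal S$. To see this, run a given crystal for $k$ periods. Then, in unit time, move particle $i$ linearly by $q_{i+1}(0)-q_i(0)$, with indices mod $n$, and let it take over the role of particle $i+1$. After $n$ such rounds, every particle has moved by $k\sum_iw_i$. This defines a coherent crystal with periods $\ell$ and $n(kT+1)$. Its triple tends to the original one as $k\to\infty$.

**Convexity.** Take two coherent crystals, with triples $(r_s,r_sv_s,\lambda_s)$ for $s=1,2$. It suffices to show that the segment between these triples lies in $\mathcal S$. We may replace periods $(\ell,T)$ by $(k\ell,kT)$ or by $(\ell,kT)$.

*Case 1: $d\ge2$, or $v_1=v_2$.* Choose common periods, and choose $\nu\in\mathbb Z^d\setminus\{0\}$ with $\nu\cdot v_1=\nu\cdot v_2$. There is a constant $D>0$ such that two trajectories, from either crystal, can interact only if $|\nu\cdot(q(0)-q'(0))|\le D$.

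Let $\theta\in(0,1)$, and let $M$ be a large multiple of $\ell$. Keep

- the trajectories of the first crystal with $\nu\cdot q(0)\in[D,\theta M-D]+M\mathbb Z$;
- the trajectories of the second crystal with $\nu\cdot q(0)\in[\theta M+D,M-D]+M\mathbb Z$.

The result is a crystal with periods $(M,MT)$. The fractions kept are $\theta+O(1/M)$ and $1-\theta+O(1/M)$. Except for a fraction $O(1/M)$, the kept trajectories have unchanged $a_i$. The exceptional ones have bounded mean cost. So the triple tends to the convex combination with weights $\theta$ and $1-\theta$.

*Case 2: $d=1$ and $v_1\ne v_2$.* Label the trajectories by $i\in\mathbb Z$ so that $q^s_{i+n}=q_i^s+\ell_s$, with common $n$ and common time period $T$. Then $q_i^s(t)=i/r_s+tv_s+O(1)$. For large integers $M_1,M_2$ and $M=M_1+M_2$, put
$$S(y)=\int_0^y\mathbf 1_{[0,M_1]+M\mathbb Z},\qquad q_i=q_i^2+S(q_i^1-q_i^2).$$
Since $S(y+M)=S(y)+M_1$,
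$$q_{i+nM}=q_i+M_1\ell_1+M_2\ell_2,\qquad q_i(t+MT)=q_i(t)+T(M_1v_1+M_2v_2).$$
Both shifts are integers, so this is a crystal.

Each difference $q_k-q_i$ is a convex combination of $q_k^1-q_i^1$ and $q_k^2-q_i^2$. Hence only labels with $|k-i|\le D$ interact, where $D$ does not depend on $M$.

On each affine piece of $S$, the trajectory $q_i$ is a fixed integer translate of $q_i^1$ or of $q_i^2$. Also $q_i^1-q_i^2=(v_1-v_2)t+\text{const}_i+O(1)$. So particle $i$ alternates between time intervals of length $M_s/|v_1-v_2|+O(1)$ on which $a_i=a_i^s$. The transitions between them have bounded duration and bounded cost.

If $M\to\infty$ with $M_1/M\to\vartheta\in(0,1)$, it follows that
$$\Big(\frac1r,\frac jr,\frac\lambda r\Big)\to\vartheta\Big(\frac1{r_1},v_1,\frac{\lambda_1}{r_1}\Big)+(1-\vartheta)\Big(\frac1{r_2},v_2,\frac{\lambda_2}{r_2}\Big).$$
The limiting triple $(r,j,\lambda)$ is therefore the convex combination with weights $\vartheta r/r_1$ and $(1-\vartheta)r/r_2$. Every weight in $(0,1)$ arises in this way. ∎

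By convexity and (2), the map $(r,v)\mapsto\mathcal L(r,rv)$ is continuous on $[0,\infty)\times\mathbb R^d$.

## 4. The lower bound: proof of Theorem 1(b)

### Step 1. Compactness and localization

On $(0,T)\times\mathbb R^d$ define the measures
$$(\rho_N,j_N,\mathfrak a_N,\mathfrak e_N)=\frac1N\sum_i(1,\dot x_i,a_i,e_i)\,\delta_{x_i(t)}\,dt .$$
All are dominated by $C\mathfrak e_N$, whose mass is bounded by (1). Pass to weak-* limits $\rho,j,\mathfrak a,\mathfrak e$.

The curves $\mu_{x^N(t)}$ are uniformly $\frac12$-Hölder for $\mathsf d_2$ and have bounded second moments. So we may assume that they converge uniformly in $\mathsf d_1$. The limit solves the continuity equation, and $j\ll\rho$ with $\iint|j|^2/\rho<\infty$ by (F2).

By (4), the averages of $\rho_N$ over spatial cubes of side $\varepsilon$ are bounded in $L^2$. Hence $\rho\in L^2$ and $j\in L^1$.

Let $\phi\ge0$ be Lipschitz, and write $\phi_i=\phi(x_i)$. Apply (1) to each subsystem $\{i:\phi_i>s\}$ and integrate over $s>0$. This gives
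$$\sum_i\phi_i\,\mathsf L\Big(\frac{x_i}\varepsilon,\dot x_i\Big)+\sum_{i\ne k}\min(\phi_i,\phi_k)\,W\Big(\frac{x_i-x_k}\varepsilon\Big)\ge0 .$$
Therefore $\sum\phi_ia_i\ge-C\varepsilon\operatorname{Lip}(\phi)\sum e_i$.

Use this for both $\phi$ and $1-\phi$, where $\phi\in C_c^1(\mathring I\times\mathbb R^d;[0,1])$. We obtain $\mathfrak a\ge0$ and $\liminf\int_IK_N\ge\mathfrak a(\mathring I\times\mathbb R^d)$. Since $\mathcal L(0,0)=0$, it remains to prove that the Lebesgue density of $\mathfrak a$ is at least $\mathcal L(\rho,j)$ almost everywhere on $\{\rho>0\}$.

### Step 2. A small cylinder

Fix a point $(t_0,x_0)$ with $r=\rho(t_0,x_0)>0$. We require it to be a Lebesgue point of $\rho$, $j$, $|j|^2/\rho$ and of the densities of $\mathfrak a$ and $\mathfrak e$. We also require the singular parts of $\mathfrak a$ and $\mathfrak e$ to have density zero there. Put $v=j(t_0,x_0)/r$, and let $\lambda_0$ be the density of $\mathfrak a$ at this point.

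For each small $\sigma>0$ we shall construct a crystal with triple $(r,rv,\lambda_0)+O(\sigma)$. This gives $\mathcal L(r,rv)\le\lambda_0$ and finishes the proof.

Given $\sigma$, we choose a small length $\beta$, and then take $N$ large. Constants may depend on $(t_0,x_0)$, but not on $\sigma$, $\beta$ or $N$. Use the moving coordinate $y=x-x_0-(t-t_0)v$, and set
$$\theta=\sigma^2,\qquad\tau=\theta^d\beta,\qquad Q_k=\{|y|_\infty<(1+k\theta)\beta\},\qquad \Omega=\tau|Q_0|,$$
$$I=[t_0,t_0+\tau],\qquad I'=[t_0+\sigma\tau,\ t_0+(1-\sigma)\tau],\qquad Z=I'\times Q_{-1}.$$
For $\beta$ small and then $N$ large,
$$\mathfrak e_N\big(I\times(Q_1\setminus Q_{-2})\big)\le C\theta\Omega,\qquad\mathfrak e_N\big((I\setminus I')\times Q_1\big)\le C\sigma\Omega,\tag{5}$$
$$(\rho_N,j_N,\mathfrak a_N)(Z)=\Omega\,[(r,rv,\lambda_0)+O(\sigma)],\tag{6}$$
$$\int_{I\times Q_0}\frac{|j-\rho v|^2}\rho\le\theta\Omega.\tag{7}$$

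Estimate (5) follows from upper semicontinuity of mass on compact sets. For (6), test with a continuous cutoff that equals $1$ on $Z$ and is supported in $I\times Q_0$, and bound the error by (5). For (7), expand the square and use the Lebesgue point property.

### Step 3. Closing the system in space

A *passage* is a pair $p=(i,J)$, where $J$ is a component of $\{t\in I:y_i(t)\in Q_1\}$ during which $y_i$ visits $Q_0$. Let $\hat y_p=y_i$ on $J$, extended continuously by constants to all of $I$. Call $p$ *active* on $J$ and *parked* on $I\setminus J$. A parked passage lies on $\partial Q_1$.

If $J\ne I$, the passage crosses $Q_1\setminus Q_0$. It spends at least $(\theta\beta)^2/\tau$ of $\int|\dot y_i|^2$ there. By (5), the number $n'$ of such passages satisfies
$$n'\le CN\theta\Omega\,\frac{\tau}{(\theta\beta)^2}\le CN(\theta\beta)^d.\tag{8}$$

Treat each passage as a separate particle. The parked ones might be heavily clustered, so we disperse them at random. Put
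$$\chi(y)=\min\Big\{1,\frac{(|y|_\infty-\beta)_+}{\theta\beta}\Big\},\qquad F_\xi(y)=y+\chi(y)\xi,\qquad|\xi|\le\frac{\theta\beta}2 .$$
Then $\frac12|y-y'|\le|F_\xi y-F_\xi y'|\le\frac32|y-y'|$. The map $F_\xi$ is injective and is the identity on $Q_0$, so it maps no outside point into $Q_0$.

Take independent $\xi_p$, uniform in the ball of radius $\theta\beta/2$. Set
$$\tilde y_p=F_{\xi_p}(\hat y_p),\qquad \tilde x_p=\tilde y_p+x_0+(t-t_0)v .$$
The new system coincides with the old one inside $Q_0$. It stays in $\{|y|_\infty\le(1+\frac32\theta)\beta\}$. Let $\tilde{\mathfrak e}_N$ be its energy measure. We claim that
$$\mathbb E\,\tilde{\mathfrak e}_N(I\times Q_{-1}^c)\le C\theta\Omega.\tag{9}$$

The kinetic part of (9) follows from (5), (8) and the Lipschitz bound on $F_\xi$.

For the pair count, fix $t$. For large $N$, a particle outside $Q_{-1}$ has all its neighbours outside $Q_{-2}$. Let $A$ be the set of active passages outside $Q_{-2}$. Let $m_z$ count the members of $A$ with $\tilde y_p\in\varepsilon(z+[0,1)^d)$, and let $m_z'$ count the parked passages in the same cube.

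Both counts are sums of independent Bernoulli variables. So $\mathbb Em_z^2\le\mathbb Em_z+(\mathbb Em_z)^2$, and likewise for $m'_z$.

The mean $\mathbb Em_z$ does not change if all passages use one common random $\xi$. For a common $\xi$, distances shrink by at most a factor $2$. Jensen's inequality and (4) therefore give
$$\sum_z\mathbb Em_z^2\le C\sum_{i:\ y_i(t)\in Q_1\setminus Q_{-2}}e_i(t).$$

A parked particle is uniformly distributed in a ball of radius $\theta\beta/2$. By (8), $\mathbb Em'_z\le Cn'\varepsilon^d/(\theta\beta)^d\le C$. Hence $\sum_z\mathbb E(m_z')^2\le Cn'$. Integrating in $t$ and using (4), (5) and (8) proves (9).

Fix a realization for which the bound in (9) holds. With (5), it gives
$$\tilde{\mathfrak e}_N\big((I\times\mathbb R^d)\setminus Z\big)\le C\sigma\Omega.\tag{10}$$
The new system also satisfies (6). Its particle number $n$ therefore obeys $n/N=(r+O(\sigma))\Omega/\tau$.

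### Step 4. Closing the system in time

The measures $\nu_N(t)=\frac1N\sum_p\delta_{\tilde y_p(t)}$ live in a fixed compact set and have bounded kinetic energy. Along a subsequence they converge, uniformly in $t$, to measures $\nu_t$. Their fluxes converge to some $\tilde\jmath$.

Inside $Q_0$ we have $(\nu,\tilde\jmath)=(\rho,j-\rho v)$. Use (7) there, and use (9) with (F2) outside $\overline{Q_{-1}}$. This gives $\iint|\tilde\jmath|^2/\nu\le C\theta\Omega$. By (F1) and uniform convergence, for large $N$,
$$\mathsf d_2(\nu_N(s),\nu_N(t))^2\le C\sigma^2\Omega\tau\qquad(s,t\in I).\tag{11}$$

By (10), there are times $t_1\in[t_0,t_0+\sigma\tau]$ and $t_2\in[t_0+(1-\sigma)\tau,t_0+\tau]$ at which $\mathcal C(\tilde x)\le C\Omega/\tau$. Choose $t_3$ and $w\in\mathbb Z^d$ with
$$\sigma\tau\le t_3-t_2\le2\sigma\tau,\qquad T_0:=\frac{t_3-t_1}\varepsilon\in\mathbb N,\qquad|w-T_0v|\le\sqrt d .$$

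On $[t_2,t_3]$, join $\tilde x(t_2)$ to a permutation of $\tilde x(t_1)+\varepsilon w$ by Lemma 4. By (11), $D^2\le C\sigma^2\Omega\tau$. The junction therefore has energy at most $C\sigma\Omega$. By convexity of $Q_2$, the whole motion on $[t_1,t_3]$ stays in $Q_2$. With (6) and (10), we obtain
$$\frac1N\int_{t_1}^{t_3}\sum_p(1,\dot{\tilde x}_p,a_p)\,dt=\Omega\,[(r,rv,\lambda_0)+O(\sigma)].\tag{12}$$

### Step 5. The crystal

Put $q_p(s)=\tilde x_p(t_1+\varepsilon s)/\varepsilon$ for $0\le s\le T_0$. Then $q_p(T_0)=q_{\pi(p)}(0)+w$ for some permutation $\pi$. Extend to all times by $q_p(s+T_0)=q_{\pi(p)}(s)+w$.

Let $\ell=\lceil2(1+3\theta)\beta/\varepsilon\rceil$. Distinct $\ell\mathbb Z^d$-translates of this finite system never interact. Together they form a crystal with periods $\ell$ and $n!\,\ell\,T_0$. Since $w\in\mathbb Z^d$, every time block of length $T_0$ has the same cost.

The triple of this crystal is (12) multiplied by
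$$\frac{N\varepsilon^d}{(\varepsilon\ell)^d(t_3-t_1)}=\frac{1+O(\sigma)}\Omega .$$
So it equals $(r,rv,\lambda_0)+O(\sigma)$, as required. ∎

## 5. Recovery sequences: proof of Theorem 1(c)

Call a flow *smooth* if $j=\rho v$ with $\rho,v\in C_c^\infty([0,T]\times\mathbb R^d)$.

**Lemma 5.** For every flow there are smooth flows with
$$\sup_t\mathsf d_2(\rho^k_t,\rho_t)\to0,\qquad\int_0^T(\Lambda^k-\Lambda)_+dt\to0 .$$
If $\rho_0\in L^2$, we can also require $\|\rho_0^k\|_2\le2\|\rho_0\|_2$.

*Proof.* We make three successive approximations.

First, convolve $(\rho,j)$ in space with a narrow Gaussian. By Jensen's inequality, $\Lambda(t)$ does not increase. Afterwards $\rho_0\in L^2$.

Second, extend the flow by $(\rho_0,0)$ to $t<0$. Convolve in time with a smooth probability kernel $\eta$ supported in $(0,\delta)$. This leaves $\rho_0$ unchanged. The new cost is at most $\eta*\Lambda$, which tends to $\Lambda$ in $L^1$. Now $\rho>0$, and both $\rho$ and $v=j/\rho$ are smooth.

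Third, let $O$ be the open set of points whose $v$-trajectories exist on $[0,T]$. By (F3), it has full measure. Choose $0\le\chi_k\in C_c^\infty(O)$ increasing to $\mathbf 1_O$, and put
$$\rho^k_t=c_k^{-1}(X_t)_\#(\chi_k\rho_0),\qquad c_k=\int\chi_k\rho_0 .$$
Cut off $v$ outside the support of $\rho^k$. This gives a smooth flow, and $c_k\rho^k\uparrow\rho$ almost everywhere. By (2) and dominated convergence, $\Lambda^k\to\Lambda$ in $L^1$. Uniform $\mathsf d_2$-convergence follows from $\int\sup_t|X_t|^2d\rho_0<\infty$. ∎

### Free initial data

By Lemma 5 and a diagonal argument, it suffices to treat a smooth flow. Let $\tau$ be small with $T/\tau\in\mathbb N$. Put $t_k=k\tau$ and $s=\tau^{3/2}$. Constants may depend on the flow, but not on $\tau$.

*Rigid cubes.* Fix $k$ and partition space into cubes $Q$ of side $\tau$, with centres $x_Q$. Put $m_Q=\rho_{t_k}(Q)$ and $v_Q=v(t_k,x_Q)$. Discard the cubes with $m_Q=0$.

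For $t\in[t_k,t_{k+1}]$, the points $x_Q+(t-t_k)v_Q$ are at mutual sup-distance at least $(1-C_1\tau)\tau$, for some $C_1>0$. So the moving cubes with these centres and side $\tau'=(1-2C_1\tau)\tau$ stay a positive distance apart. Give them the densities $r_Q=m_Q/\tau'^d$.

The resulting measure is within $Cs$ of $\rho_t$ in $\mathsf d_2$. Indeed, averaging $\rho_{t_k}$ over the cubes $Q$ moves mass $O(\tau)$ by distance $O(\tau)$. The flow map is Lipschitz. On $Q$, it differs by $O(\tau^2)$ from the affine map onto the moving cube.

By uniform continuity, as $\tau\to0$,
$$\sum_Q\tau'^d\mathcal L(r_Q,r_Qv_Q)=\Lambda(t)+o_\tau(1),$$
uniformly in $k$ and in $t\in[t_k,t_{k+1}]$.

*Filling the cubes.* For each $Q$, choose a coherent crystal whose triple $(r'_Q,j'_Q,\lambda'_Q)$ is close to $(r_Q,r_Qv_Q,\mathcal L(r_Q,r_Qv_Q))$. Choose integers $N_Q$ with $\sum N_Q=N$ and $N_Q/N\to m_Q$. Rescale the crystal by $x(t)=\varepsilon q((t-t_k)/\varepsilon)$. Retain the $N_Q$ trajectories that are closest to $x_Q$ in sup-norm at time $t_k$.

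As $N\to\infty$, these trajectories fill a cube of volume $m_Q/r_Q'$ uniformly. They translate with velocity $j'_Q/r_Q'$, up to errors $O(\varepsilon)$. By coherence, all but a vanishing fraction keep all their neighbours.

If the triples were chosen close enough, depending on $\tau$, different groups do not interact. We get an $N$-particle path on $[t_k,t_{k+1}]$ which, for large $N$, is within $Cs$ of $\rho_t$. For every subinterval $J$,
$$\lim_N\int_JK_N\,dt=|J|\sum_Q\frac{m_Q\lambda'_Q}{r'_Q}=\int_J(\Lambda+o_\tau(1))\,dt .\tag{13}$$
This convergence is uniform in $J$, because $K_N\ge0$.

*Joining the slabs.* By (13), for large $N$ each interval of length $s$ in a slab contains a time at which $\mathcal C\le C$. Choose such times in $[t_k-2s,t_k-s]$ and in $[t_k+s,t_k+2s]$. Between them, join the two consecutive paths by Lemma 4, and relabel the later one.

Each junction has $D\le Cs$. It costs at most $Cs$ and stays within $Cs$ of $\rho_t$. All junctions together cost at most $Cs\,T/\tau\le C\sqrt\tau$. Let $N\to\infty$, then $\tau\to0$, and diagonalize.

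### Prescribed initial data

Let $y^N$ be the paths just constructed, and let $x^N$ be admissible for $\rho_0$. Fix a small $\sigma$, and put $\omega=\int_0^{3\sigma}\Lambda\,dt$. On $[0,\sigma]$, proceed as follows.

- If $d\ge2$, keep $x^N$ at rest.
- If $d=1$, order the particles increasingly and use $x_i^N+t^{2/3}i/N$. Consecutive gaps are then at least $t^{2/3}/N$, so $e_i\le Ct^{-2/3}$.

In both cases the cost is at most $C\sigma^{1/3}$. The endpoint $z^N$ satisfies $\mathcal C(z^N)\le C\sigma^{-2/3}$ and $\mathsf d_2(\mu_{z^N},\mu_{x^N})\le\sigma^{2/3}$.

Choose $t_N\in[2\sigma,3\sigma]$ with $\mathcal C(y^N(t_N))\le C\omega/\sigma+o(1)$. On $[\sigma,t_N]$, join $z^N$ to $y^N(t_N)$ by Lemma 4, and follow $y^N$ afterwards.

By (F1), $D^2\le C(\sigma^{4/3}+\sigma\omega)+o(1)$. The total cost on $[0,t_N]$ is therefore at most $C(\sigma^{1/3}+\omega)+o(1)$. On that interval, the distance to $\rho_t$ is at most $C\sqrt\sigma+o(1)$. Let $\sigma\to0$ diagonally. ∎

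## 6. Value functions: proof of Theorem 2(a) and (c)

Put $g_N(x)=h_N(x)/\alpha-G(\mu_x)$ and $g=h/\alpha-G$. These functions also satisfy (H). After subtracting a constant from $h_N$ and $h$, we assume from now on that $g_N,g\le0$.

**Upper bound.** Let $\mu_{x^N}\rightharpoonup\rho$. Pass to a subsequence realizing $\limsup f_N(x^N)$, which we may assume finite. Almost optimal paths then satisfy $\int_0^\infty e^{-t/\alpha}K_N\le C$.

Theorem 1(b), diagonalized over $T$, gives a flow on $[0,\infty)$ starting at $\rho$. The fluxes for different $T$ agree, since each is the limit of $j_N$. Write
$$\int_0^\infty e^{-t/\alpha}K_N\,dt=\frac1\alpha\int_0^\infty e^{-s/\alpha}\int_0^sK_N\,dt\,ds .$$
Fatou's lemma, applied to this expression and to $-g_N$, gives $\limsup f_N(x^N)\le f(\rho)$.

**Lower bound.** Take a flow from $\rho$ with finite payoff. Then $\int_0^\infty e^{-t/\alpha}\Lambda<\infty$. By (F1), $\sup_{t\le T}\mathsf d_2(\rho_t,\rho)^2\le CTe^{T/\alpha}$. Hence
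$$B(T):=e^{-T/\alpha}\Big(1+\sup_{t\le T}M_2(\rho_t)^{1/2}+\int_{T-1}^T\Lambda\,dt\Big)\longrightarrow0\quad\text{as }T\to\infty.\tag{14}$$

Take $y^N$ from Theorem 1(c) on $[0,T]$. Stop it at a time in $[T-1,T]$ at which $\mathcal C\le C\int_{T-1}^TK_N$, and keep it at rest afterwards. Since $g_N-K_N\le0$,
$$\liminf_N f_N(y^N(0))\ge\int_0^Te^{-t/\alpha}(g(\rho_t)-\Lambda)\,dt-CB(T).$$

If $x^N$ is admissible, take $y^N(0)=x^N$, let $T\to\infty$, and optimize over flows. This gives $f_N(x^N)\to f(\rho)$. For general $\rho$ with $f(\rho)>-\infty$, diagonalize over $T$ and the flow. If $f(\rho)=-\infty$, the upper bound suffices. This proves (a).

**Regularity of $f$.** Let $\mathcal D=\mathcal P_2\cap L^2$. The flow at rest gives
$$f(\rho)\ge-C\big(1+M_2(\rho)^{1/2}+\|\rho\|_2^2\big)\qquad(\rho\in\mathcal D).\tag{15}$$
Part (a) and a diagonal argument show that $f$ is upper semicontinuous for $\rightharpoonup$.

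Independent samples from $\rho\in\mathcal D$ satisfy $\mathbb E\,\mathcal C\le1+N|B_{R\varepsilon}|\,\|\rho\|_2^2$. So $\rho$ has an admissible sequence with $\mathcal C\le C(1+\|\rho\|^2_2)$. Part (a) and another diagonal argument then show that $f$ is $\mathsf d_2$-continuous on $L^2$-bounded subsets of $\mathcal D$.

**Proof of (c).** Let $d\ge2$, and suppose a flow starts from a measure with an atom. By (F1), a fixed positive mass stays within $C\sqrt t$ of the atom for $t\le1$. Hence $\|\rho_t\|_2^2\ge ct^{-d/2}$, which contradicts $\Lambda\in L^1$. So $f=-\infty$ at every measure with an atom. Apply (a) to $(1-\frac1k)\rho+\frac1k\delta_0$ and diagonalize.

If $W$ is not stable, some finite configuration has $\sum_{i,k}W(q_i-q_k)<0$, the diagonal included. Distribute the $N$ particles evenly among the points $\varepsilon q_i$. At rest, this configuration has $K_N\le-cN+C$. Reaching it in time $\delta$ costs at most $C/\delta+C\delta N$. A small fixed $\delta$ gives $f_N(x^N)\ge c'N-C$. ∎

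## 7. The limit equation: proof of Theorem 2(b)

### 7.1 Definition

For $v\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with flow map $X_t$, write $D_v\Phi(\rho)=\frac d{dt}\Phi((X_t)_\#\rho)|_{t=0}$. Define
$$\mathbb H\Phi(\rho)=\sup_v\Big\{D_v\Phi(\rho)-\int\mathcal L(\rho,\rho v)\,dx\Big\}-G(\rho)\qquad(\rho\in\mathcal D),$$
and put $\mathbb H\Phi=-\infty$ off $\mathcal D$.

Suppose $D_v\Phi(\rho)=\int\xi\cdot v\,d\rho$ with $\xi\in L^2(\rho)$. By (2) and the density of $C_c^\infty$ in $L^2(\rho)$, the supremum equals
$$\sup_j\int(\xi\cdot j-\mathcal L(\rho,j))\,dx=\int\mathcal H(\rho,\xi)\,dx .$$
So $\mathbb H$ is the operator in (3).

Let $\|\cdot\|_*$ be the norm of the Hilbert space $\mathcal X=H^{-d-1}(\mathbb R^d)$. By Sobolev embedding, $\|\rho-\rho'\|_*\le C\mathsf d_1(\rho,\rho')$ and $\|\operatorname{div}j\|_*\le C\|j\|_1$. For $\kappa,b>0$ we use the test functions
$$\Phi^+(\rho)=\kappa M_2(\rho)+b\|\rho-\zeta\|_*^2\quad(\zeta\in\mathcal X),$$
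$$\Phi^-(\rho)=-\kappa M_4(\rho)-b\|\rho-\zeta\|_2^2\quad(\zeta\in C_c^\infty).$$

- A *subsolution* is a function $u:\mathcal P_2\to[-\infty,\infty)$ that is bounded above and upper semicontinuous for $\rightharpoonup$. It must satisfy $u-\alpha\mathbb H\Phi^+\le h$ at every finite global maximum of every $u-\Phi^+$. In particular, such maxima lie in $\mathcal D$.
- A *supersolution* is a function $w:\mathcal D\to\mathbb R$ that is $\mathsf d_2$-continuous on $L^2$-bounded sets and obeys a bound of the form (15). It must satisfy $w-\alpha\mathbb H\Phi^-\ge h$ at every global minimum of every $w-\Phi^-$.
- A *solution* is a subsolution whose restriction to $\mathcal D$ is a supersolution.

We show that $f$ is a solution, and that $u\le f\le w$ for every subsolution $u$ and every supersolution $w$.

### 7.2 The function $f$ is a solution

The required regularity was proved in Section 6.

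*Supersolution.* Let $f-\Phi^-$ be minimal at $\rho$, and put $\rho_t=(X_t)_\#\rho$. Concatenating flows gives
$$f(\rho)\ge\int_0^te^{-s/\alpha}(g(\rho_s)-\Lambda)\,ds+e^{-t/\alpha}\big(f(\rho)+\Phi^-(\rho_t)-\Phi^-(\rho)\big).$$
The curve $\rho_t$ is continuous in $L^1\cap L^2$ and in $\mathsf d_2$. Divide by $t$, let $t\to0$, and optimize over $v$.

*Subsolution.* Let $f-\Phi^+$ have a finite maximum at $\rho$. Put
$$\xi=2\kappa x+2b\,\nabla(1-\Delta)^{-d-1}(\rho-\zeta).$$
This field is continuous and has linear growth, and $D_v\Phi^+(\rho)=\int\xi\cdot v\,d\rho$.

For each small $t$, take a $t^2$-optimal flow from $\rho$. These flows satisfy $\int_0^1\Lambda\le C$, so $\mathsf d_2(\rho_s,\rho)\le C\sqrt s$ for $s\le 1$. Moreover,
$$\Phi^+(\rho_t)-\Phi^+(\rho)=\int_0^t\!\!\int\xi\cdot j+b\|\rho_t-\rho\|_*^2,\qquad\|\rho_t-\rho\|_*^2\le Ct\int_0^t\Lambda .$$
Since $g-\Lambda\le0$,
$$e^{t/\alpha}(f(\rho)-t^2)\le\int_0^t(g(\rho_s)-\Lambda)\,ds+f(\rho)+\Phi^+(\rho_t)-\Phi^+(\rho).$$
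Denote time averages over $[0,t]$ by bars. We obtain
$$f(\rho)/\alpha\le g(\rho)+\int\xi\cdot\bar\jmath-(1-Ct)\bar\Lambda+o(1).$$

Since $|\int\xi\cdot\bar\jmath|\le C\bar\Lambda^{1/2}$, the average $\bar\Lambda$ is bounded. By convexity, $\bar\Lambda\ge\int\mathcal L(\bar\rho,\bar\jmath)$. Also $|j|^{4/3}\le m(r,j)$. So along a sequence $t\to0$, the pair $(\bar\rho,\bar\jmath)$ converges weakly in $L^2\times L^{4/3}$ to some $(\rho,j_0)$. In particular, $\rho\in\mathcal D$.

Because $\bar\rho\to\rho$ in $\mathsf d_2$, Cauchy–Schwarz shows that the tails of $\int\xi\cdot\bar\jmath$ are uniformly small. Weak lower semicontinuity now gives
$$f(\rho)/\alpha\le g(\rho)+\int(\xi\cdot j_0-\mathcal L(\rho,j_0))\,dx .$$
This is the subsolution inequality.

### 7.3 Every subsolution satisfies $u\le f$

Fix $\rho^0$ with $u(\rho^0)>-\infty$. Let $\kappa$ be small, let $\delta\le\kappa^2$, and put $b=\delta^{-1/2}$. For $\zeta\in\mathcal X$, define
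$$\psi(\zeta)=\max_\rho\{u(\rho)-\kappa M_2(\rho)-b\|\rho-\zeta\|_*^2\}\le\sup u .$$
The maximum is attained, because sublevel sets of $M_2$ are $\mathsf d_1$-compact.

*An Euler scheme.* Start from $\zeta_0=\rho^0$. Given $\zeta_n$, choose a maximizer $\hat\rho_n$. The subsolution property provides a flux $\hat\jmath_n=\hat\rho_nv_n$ such that
$$\frac{u(\hat\rho_n)}\alpha\le\delta+g(\hat\rho_n)-\Lambda_n+2\kappa\int x\cdot\hat\jmath_n+2b\langle\hat\rho_n-\zeta_n,\eta_n\rangle_* ,$$
where $\eta_n=-\operatorname{div}\hat\jmath_n$ and $\Lambda_n=\int\mathcal L(\hat\rho_n,\hat\jmath_n)$.

Set $\zeta_{n+1}=\zeta_n+\delta\eta_n$. Testing $\psi(\zeta_{n+1})$ with $\hat\rho_n$ gives
$$\psi(\zeta_{n+1})\ge\psi(\zeta_n)+2b\delta\langle\hat\rho_n-\zeta_n,\eta_n\rangle_*-b\delta^2\|\eta_n\|_*^2 .$$
By (2), $\|\eta_n\|_*^2\le C\Lambda_n$ and $2\int x\cdot\hat\jmath_n\le M_2(\hat\rho_n)/(2\alpha)+C\Lambda_n$. Since $b\delta\le\kappa$, it follows that
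$$\psi(\zeta_{n+1})\ge(1+\delta/\alpha)\psi(\zeta_n)+\delta(R_n-\delta),$$
where
$$R_n=(1-C\kappa)\Lambda_n-g(\hat\rho_n)+\frac\kappa{2\alpha}M_2(\hat\rho_n)+\frac b\alpha\|\hat\rho_n-\zeta_n\|^2_* .$$
All four terms of $R_n$ are nonnegative. Summing over $n$, and using that $\psi$ is bounded above, we get
$$\sum_{n\ge0}\delta(1+\delta/\alpha)^{-n-1}R_n\le\alpha\delta+\kappa M_2(\rho^0)-u(\rho^0).\tag{16}$$

*The limit $\delta\to0$.* Interpolate with time step $\delta$, linearly for $\zeta$ and piecewise constantly for $(\hat\rho,\hat\jmath)$. Then $\partial_t\zeta=-\operatorname{div}\hat\jmath$. On bounded time intervals, (16) shows the following:

- $\zeta$ is uniformly $\frac12$-Hölder in $\mathcal X$;
- $\hat\rho-\zeta\to0$ in $L^2_t\mathcal X$;
- $\int M_2(\hat\rho)\,dt$ and $\iint\mathcal L(\hat\rho,\hat\jmath)$ are bounded.

Hence, for each $\eta>0$, the point $\zeta(t)$ is within $C\sqrt\eta+o(1)$ of the compact set $\{M_2\le C/\eta\}\subset\mathcal X$. By Arzelà–Ascoli, a subsequence satisfies $\zeta(t)\to\rho_t$ locally uniformly in $\mathcal X$, with $\rho_0=\rho^0$.

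We may also assume that $\hat\rho(t)\to\rho_t$ in $\mathcal X$ for a.e. $t$, and that $(\hat\rho,\hat\jmath)\to(\rho,j)$ weakly in $L^2\times L^{4/3}$ on bounded time intervals. Fatou's lemma gives $\rho_t\in\mathcal P_2$ for a.e. $t$. By lower semicontinuity and (F1), $(\rho,j)$ is a flow from $\rho^0$.

For a.e. $t$, upper semicontinuity of $g$ gives
$$\liminf\Big[-g(\hat\rho(t))+\frac\kappa{2\alpha}M_2(\hat\rho(t))\Big]\ge-g(\rho_t).$$
Passing to the limit in (16), we find
$$-(1-C\kappa)f(\rho^0)\le\int_0^\infty e^{-t/\alpha}\big((1-C\kappa)\Lambda-g(\rho_t)\big)dt\le\kappa M_2(\rho^0)-u(\rho^0).$$
Letting $\kappa\to0$ gives $u(\rho^0)\le f(\rho^0)$.

### 7.4 Every supersolution satisfies $w\ge f$ on $\mathcal D$

First let $(\gamma,\gamma v)$ be a smooth flow on $[0,T]$. Fix $\kappa>0$, and for large $b$ define
$$\psi_b(t)=\min_{\rho\in\mathcal D}\{w(\rho)+\kappa M_4(\rho)+b\|\rho-\gamma_t\|_2^2\}\le w(\gamma_t)+\kappa M_4(\gamma_t).\tag{17}$$
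By (15), we may restrict to $M_4(\rho)+b\|\rho-\gamma_t\|_2^2\le C_\kappa$. This set is $\mathsf d_2$-compact and $L^2$-bounded. So a minimizer $\hat\rho$ exists, and $\psi_b$ is Lipschitz.

At a point where $\psi_b$ is differentiable, $\psi_b'=2b\int(\hat\rho-\gamma)\operatorname{div}(\gamma v)$. A change of variables gives
$$D_v\|\cdot-\gamma\|_2^2(\hat\rho)=-\int\hat\rho^2\operatorname{div}v-2\int\hat\rho\,v\cdot\nabla\gamma=-\frac{\psi_b'}b-\int(\hat\rho-\gamma)^2\operatorname{div}v .$$
Apply the supersolution inequality with the field $v(t,\cdot)$. Since $w(\hat\rho)\le\psi_b$ and $|D_vM_4|\le C$,
$$\psi_b'\le\frac{\psi_b}\alpha-g(\hat\rho)+\int\mathcal L(\hat\rho,\hat\rho v)+C\kappa+Cb\|\hat\rho-\gamma_t\|_2^2 .$$

As $b\to\infty$, we have $\hat\rho\to\gamma_t$ in $L^1\cap L^2$ and in $\mathsf d_2$, uniformly in $t$. Use continuity of $w$, lower semicontinuity of $M_4$, and (17). They give $b\|\hat\rho-\gamma_t\|_2^2\to0$ and $\psi_b\to w(\gamma_t)+\kappa M_4(\gamma_t)$, uniformly in $t$.

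Integrate the differential inequality, let $b\to\infty$, and then let $\kappa\to0$. For $t\le T$,
$$w(\gamma_0)\ge\int_0^te^{-s/\alpha}(g(\gamma_s)-\Lambda)\,ds+e^{-t/\alpha}w(\gamma_t).\tag{18}$$

Now take any flow with finite payoff from $\rho_0\in\mathcal D$. Apply (18) to its approximations $\rho^k$ from Lemma 5. Choose $t\in[T-1,T]$ with $\|\rho^k_t\|_2^2\le C\int_{T-1}^T\Lambda^k$, and bound $w(\rho^k_t)$ below by (15). Since $w(\rho^k_0)\to w(\rho_0)$,
$$w(\rho_0)\ge\int_0^Te^{-s/\alpha}(g(\rho_s)-\Lambda)\,ds-CB(T).$$
By (14), $w\ge f$ on $\mathcal D$.

### 7.5 Uniqueness

A solution $u$ satisfies $u\le f$ everywhere and $u=f$ on $\mathcal D$. Consider a flow with finite payoff from any $\rho\in\mathcal P_2$. There are times $t_n\to0$ with $\rho_{t_n}\in\mathcal D$. Then
$$u(\rho)\ge\limsup_n u(\rho_{t_n})=\limsup_n f(\rho_{t_n}),$$
and the right side is at least the payoff of the flow. Hence $u=f$ on $\mathcal P_2$. ∎

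## 8. Pressure: proof of Theorem 3

Let $\phi\in C_c^\infty((0,T)\times\mathbb R^d;\mathbb R^d)$. Push the flow forward by $x\mapsto x+\delta\phi(t,x)$, and put $\mathcal J=\det(I+\delta\nabla\phi)$. The new flow has the same endpoints, and its action is
$$\iint\mathcal J\,\mathcal L\Big(\frac\rho{\mathcal J},\frac{j+\delta(\rho\,\partial_t\phi+(j\cdot\nabla)\phi)}{\mathcal J}\Big).$$

Write $m=m(\rho,j)\in L^1$. By (2), $0\le\mathcal L\le Cm$ on the set where $|r'-\rho|\le\rho/2$ and $|j'-j|\le\sqrt{\rho m}$. By convexity, on the half-size set $\mathcal L$ is $Cm$-Lipschitz in the variables $(r'/\rho,\ j'/\sqrt{\rho m})$. In particular, every $(E,P)\in\partial\mathcal L(\rho,j)$ satisfies
$$\rho|E|+\sqrt{\rho m}\,|P|\le Cm .$$
Since $\rho+|j|\le2\sqrt{\rho m}$, the difference quotients in $\delta$ are $O(m)$.

Let $\delta\downarrow0$. Minimality, dominated convergence and measurable selection give $\max_{(E,P)}\mathcal B(E,P;\phi)\ge0$. The maximum is over measurable selections of $\partial\mathcal L(\rho,j)$, and
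$$\mathcal B(E,P;\phi)=\iint\Big[\mathsf p\operatorname{div}\phi+P\cdot\big(\rho\,\partial_t\phi+(j\cdot\nabla)\phi\big)+\rho\,\nabla(U+2V*\rho)\cdot\phi\Big].$$

In the variables $(\rho E/m,\sqrt{\rho/m}\,P)$, the selections form a closed, bounded, convex subset of $L^2(m\,dx\,dt)$. This set is weakly compact. The functional $\mathcal B$ is affine and weakly continuous in the selection, and linear in $\phi$.

By the minimax theorem, a single selection satisfies $\mathcal B\ge0$ for all $\phi$. Replacing $\phi$ by $-\phi$ gives $\mathcal B=0$, which is the momentum equation.

Finally, the subgradient inequality gives
$$(1-s)\,\mathsf p\le\mathcal L(s\rho,sj)-s\mathcal L(\rho,j)\qquad(0\le s<1).$$
Taking $s=0$ gives $\mathsf p\le0$. A small fixed $s>0$, together with (2), gives the lower bound on $|\mathsf p|$. ∎

**Example 1: no periodic medium.** Suppose $\mathsf L=\frac12|\xi|^2+\text{const}$. Then
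$$\mathcal L(r,j)=\frac{|j|^2}{2r}+\mathcal E(r).$$
Up to a linear term, $\mathcal E(r)$ is the ground-state energy per unit volume at density $r$, defined through periodic configurations. One inequality is Jensen's. The other follows by translating static configurations rigidly. Theorem 3 then gives the isentropic Euler equations, with $P=j/\rho$ and $\mathsf p\in\mathcal E(\rho)-\rho\,\partial\mathcal E(\rho)$.

**Example 2: comparison with Feng's Lagrangian.** Suppose $W\ge0$. Recall that $\bar{\mathsf L}(v)$ is the lower limit of the mean actions of loops on the torus whose mean velocity tends to $v$. Dropping $W$ gives $\mathcal L(r,j)\ge r\bar{\mathsf L}(j/r)$.

Crystals with $n=1$ and $\ell>R$ have no interaction. Together with convexity and $\mathcal L(0,0)=0$, this gives
$$\mathcal L(r,j)=r\bar{\mathsf L}(j/r)\qquad\text{for }0<r\le(R+1)^{-d}.$$
By (2), this identity fails at high density. So the one-particle effective Lagrangian of [F] describes the dilute phase of the strongly interacting system.
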